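\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\cB{\mathscr{B}}
\newcommand\cG{\mathscr{G}}
\newcommand\cM{\mathscr{M}}
\newcommand\cN{\mathscr{N}}
\newcommand\cT{\mathscr{T}}
\newcommand\fF{\mathfrak{F}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frv{\mathfrak{v}}
\newcommand\frz{\mathfrak{z}}
\newcommand\BH{\mathbb{H}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\One{\mathbf{1}}
\newcommand\Exp{\operatorname{Exp}}

\begin{document}

\title[The maximal theorem for half balls]
{A short proof of the maximal theorem for half balls on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

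\begin{abstract}
Chalmoukis, Meda, Papageorgiou and Santagati proved that the uncentred maximal
operator over half balls in a Damek--Ricci space $NA$ is bounded on $L^p$ for
all $p>1$ and satisfies an optimal $L\log(2+L)$ estimate. We give a short proof
of their theorem, optimality included. Differentiating the distance formula
places each large half ball between two product sets of comparable measure.
The upper bounds then follow by composing the ordinary maximal operators of $N$
and $A$, and the lower bound by adding up the measures of disjoint product sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fF$ be a family of open sets of finite positive measure in a metric
measure space $(Y,d,m)$. The \textit{uncentred maximal operator} of $\fF$ acts
on measurable functions by
\[
\cN^{\fF} f(y) := \sup_{F\in\fF,\ F\ni y}\, \frac{1}{m(F)} \int_F |f| \wrt m,
\]
an empty supremum being $0$. Our concern is the case where $Y$ is a
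Damek--Ricci space $S=NA$ \cite{DR}, with its Riemannian distance $d$ and
measure $\mu$. We abbreviate $\mu(E)$ to $|E|$.

Since volumes in $S$ grow exponentially, centring matters. The centred maximal
operator over balls is of weak type $(1,1)$: this is due to Str\"omberg
\cite{Str} for noncompact symmetric spaces and to Anker, Damek and Yacoub
\cite{ADY} for Damek--Ricci spaces. For the uncentred operator on rank one
symmetric spaces the critical exponent is $2$, and Ionescu \cite{I} proved the
restricted weak type $(2,2)$ estimate. On trees, Meda and Santagati \cite{MS}
found that the whole range $p>1$ is recovered if balls are replaced by triangles.

Chalmoukis, Meda, Papageorgiou and Santagati \cite{CMPS} obtained the continuous
counterpart of this result, together with a sharp endpoint estimate. They
consider the family $\frb$ of all \textit{half balls} $b_R(x)$. Here $b_R(x)$
consists of the points of the ball $B_R(x)$ that lie on geodesics leaving $x$ in
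a downward direction; see \eqref{f: half ball}. The purpose of this note is to
give a simpler proof of their main result, \cite[Theorem~1.1]{CMPS}, which reads
as follows. Put $\Phi(t):=t\log(2+t)$.

\begin{theorem} \label{t: main}
Let $S$ be a Damek--Ricci space.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all measurable $f$ and all
$\alpha>0$,
\[
\bigl|\{\cN^{\frb} f>\alpha\}\bigr| \leq C \int_S \Phi\bigl(|f|/\alpha\bigr) \wrt\mu .
\]
\item[(ii)] If $1<p\leq\infty$, then $\cN^{\frb}$ is bounded on $L^p(S)$.
\item[(iii)] Statement {\rm(i)} becomes false if $\Phi$ is replaced by a Young
function $\Psi$ with $\Psi(t)/\Phi(t)\to 0$ as $t\to\infty$. In particular, the
weak type $(1,1)$ inequality fails for $\cN^{\frb}$.
\end{enumerate}
\end{theorem}

The proof in \cite{CMPS}, which is the only one we know of, follows the covering
method of C\'ordoba and Fefferman \cite{CF}. The shape of half balls is analysed
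through the explicit geodesics of $S$ and the Cayley transform. Half balls are
then enlarged to cylinders with discrete parameters, suitable subfamilies of
cylinders are shown to have exponentially integrable overlap, and Young's
inequality leads to (i). A further family of sets, the trigona, is used for (iii).

None of these tools is needed here. The main idea is that $\mu$ is a product
measure on $N\times A$, and that \emph{each factor is doubling}, provided that $A$
is given a suitable distance. Let $\frb_0$ and $\frb_\infty$ consist of the half
balls of radius $R\leq 3$ and $R>3$, respectively. We prove the pointwise bound
\[
\cN^{\frb_\infty} f \leq C\, \cM_N \cM_A f,
\]
where $\cM_N$ and $\cM_A$ are the maximal operators of the two factors. A single
classical lemma applies to $\cM_N$, $\cM_A$ and $\cN^{\frb_0}$, and gives (i) and
(ii). The geometry of large half balls enters only through a pair of inclusions,
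which we read off from the distance formula (Proposition~\ref{p: inclusions}).
One of them gives the bound above, and the other is the key to (iii).

Several ideas are borrowed. Iterating one-parameter maximal operators is the
method of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} for the strong maximal
function; see Fava \cite{F} for an abstract version. Lemma~\ref{l: Wiener} goes
back to Wiener \cite{W}. From \cite{CMPS} we keep the separation of small and
large radii and the idea of enclosing a half ball in a product set. For (iii) we
use a stack of vertical translates of one set, as is done in \cite{MS,CMPS}. No
result of these papers is assumed: we rely only on three standard facts about
$S$, stated as (F1)--(F3) below.

Section~\ref{s: H} illustrates the argument in the hyperbolic plane, and is not
used afterwards. Section~\ref{s: DR} contains the geometry and the pointwise
bound. Parts (i) and (ii) of the theorem are proved in Section~\ref{s: upper},
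and part (iii) in Section~\ref{s: lower}. The letter $C$ stands for a positive
constant, not necessarily the same at each occurrence.

\section{The idea of the proof on $\BH$} \label{s: H}

Let $\BH$ be the hyperbolic upper half plane, with area element
$y^{-2}\wrt x\wrt y$. For $z=x_0+iy_0$, the half ball $b_R(z)$ is the part of
$B_R(z)$ inside the Euclidean disc of centre $x_0$ and radius $y_0$. It has area
$\pi(\cosh R-1)$, and it lies in the rectangle
\[
(x_0-y_0,\,x_0+y_0)\times(\e^{-R}y_0,\,y_0),
\]
which has area $2(\e^R-1)$. These two areas are comparable for $R>3$.

The map $(x,y)\mapsto(x,1/y)$ turns hyperbolic area into Lebesgue measure, and
it preserves the class of rectangles with sides parallel to the axes. In the new
coordinates, therefore, $\cN^{\frb_\infty}$ is dominated by a multiple of the
Euclidean strong maximal operator. This explains both the range $p>1$ and the
logarithm. The same argument is not available for balls: the smallest such
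rectangle containing $B_R(z)$ has area $4\sinh^2R$, roughly the square of the
area of the ball.

\section{Damek--Ricci spaces} \label{s: DR}

Let $\frn=\frv\oplus\frz$ be a nonzero Lie algebra of $H$-type. Thus the sum is
orthogonal, $\frz$ is central, $[\frv,\frv]\subseteq\frz$, and the maps $J_Z$ on
$\frv$ given by $\langle J_ZX,X'\rangle=\langle Z,[X,X']\rangle$ satisfy
$J_Z^2=-|Z|^2I$ for all $Z$ in $\frz$. One of the two summands may be trivial.
Let $N$ be the corresponding simply connected group, with exponential coordinates
$n=(X,Z)$ and identity $e_0$. The group $A=(0,\infty)$ acts on $N$ by the dilations
$\delta_a(X,Z):=(\sqrt a\,X,aZ)$, which have Jacobian $a^\nu$, where
\[
\nu:=\tfrac12\dim\frv+\dim\frz .
\]
The space $S$ is the set $N\times A$, whose points we write as $na$ or $(X,Z,a)$,
with the product
\begin{equation} \label{f: law}
(na)(n'a')=(n\,\delta_an')(aa').
\end{equation}
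It carries the left-invariant Riemannian metric that equals
$|\mathrm{d}X|^2+|\mathrm{d}Z|^2+\mathrm{d}a^2$ at the identity $e=(0,0,1)$. The
Riemannian measure is $a^{-\nu-1}\wrt X\wrt Z\wrt a$.

We shall use the following facts.
\begin{enumerate}
\item[(F1)] $S$ is a Cartan--Hadamard manifold \cite[Chapter~4]{BTV}. Hence the
Riemannian exponential map $\Exp:T_eS\to S$ is a diffeomorphism,
$d(\Exp v,e)=|v|$, and $d$ is smooth off the diagonal.
\item[(F2)] For $x=(X,Z,a)$ we have (see \cite[(2.18)]{ADY} or
\cite[Section~4.4]{R})
\[
4\cosh^2\frac{d(x,e)}{2}=\frac{(1+a+|X|^2/4)^2+|Z|^2}{a}.
\]
\item[(F3)] If $\cG(X,Z):=(|X|^4/16+|Z|^2)^{1/4}$, then
$(n,n')\mapsto\cG(n^{-1}n')$ is a distance on $N$ \cite{C}.
\end{enumerate}

Let $H$ be the upward unit vector $\partial/\partial a$ at $e$. The half balls of
\cite{CMPS} are
\begin{equation} \label{f: half ball}
b_R(e):=\bigl\{\Exp v:\ |v|<R,\ \langle v,H\rangle<0\bigr\},
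\qquad b_R(x):=x\,b_R(e),
\end{equation}
where $R>0$ and $x\in S$.

Write $\cB_r(n)$ for the open balls of the distance in (F3). Multiplying $\mu$ by
a constant does not affect Theorem~\ref{t: main}, so we may assume that
\[
\mu=\lambda\times\sigma, \qquad \mathrm{d}\sigma(a):=\nu\,a^{-\nu-1}\wrt a,
\]
where $\lambda$ is the Haar measure of $N$ with $\lambda(\cB_1(e_0))=1$. Since
$\cG(\delta_an)=\sqrt a\,\cG(n)$, we have $\lambda(\cB_r(n))=r^{2\nu}$. Define the
\textit{boxes}
\[
P(n;s,t):=\cB_{\sqrt t}(n)\times(s,t), \qquad n\in N,\quad s,t>0 .
\]
They are empty if $s\geq t$, and otherwise
\begin{equation} \label{f: volume}
|P(n;s,t)|=t^\nu(s^{-\nu}-t^{-\nu})=(t/s)^\nu-1 .
\end{equation}

For $x=(X,Z,a)$ set
\[
\rho(x):=\bigl((a+|X|^2/4)^2+|Z|^2\bigr)^{1/2}.
\]
In rank one symmetric spaces, the level sets of $\rho$ are known as Cygan
spheres; see \cite{P}. The next lemma is also implicit in the formula for the
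Cayley transform \cite[(1.12)]{ADY}, but a direct proof takes only one
differentiation.

\begin{lemma} \label{l: rho}
For every $R>0$ we have $b_R(e)=\{x\in B_R(e):\rho(x)<1\}$.
\end{lemma}

\begin{proof}
Neither set contains $e$, so let $x=(X,Z,a)=\Exp v$ with $v\neq0$. Applying (F2)
to the point $(0,0,s)^{-1}x=(X/\sqrt s,Z/s,a/s)$, and using the identity
$4\cosh^2(r/2)=2+2\cosh r$, we get
\begin{equation} \label{f: distance}
2\cosh d\bigl(x,(0,0,s)\bigr)
=\frac1a\Bigl(s+\frac{|X|^2}{2}+\frac{\rho(x)^2}{s}\Bigr).
\end{equation}
By the first variation formula, the gradient of $d(x,\cdot)$ at $e$ is $-v/|v|$.
Differentiating \eqref{f: distance} at $s=1$ thus gives
\[
-\frac{2\sinh|v|}{|v|}\,\langle v,H\rangle=\frac{1-\rho(x)^2}{a}.
\]
Hence $\langle v,H\rangle<0$ if and only if $\rho(x)<1$.
\end{proof}

\begin{proposition} \label{p: inclusions}
For every $n_0a_0$ in $S$ and every $R>0$,
\[
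P\bigl(n_0;\,4\e^{-R}a_0,\,a_0/2\bigr)
\subseteq b_R(n_0a_0)
\subseteq P\bigl(n_0;\,\e^{-R}a_0,\,a_0\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{f: law}, left translation by $n_0a_0$ maps $P(e_0;s,t)$ onto
$P(n_0;a_0s,a_0t)$, so we may assume that $n_0a_0=e$. Let $x=na=(X,Z,a)$. The
number $\rho(x)$ is the length of the sum of the plane vectors $(a,0)$ and
$(|X|^2/4,|Z|)$, which have nonnegative entries. Therefore
\[
\max\bigl(a,\cG(n)^2\bigr)\leq\rho(x)\leq a+\cG(n)^2 .
\]
Since $a$ and $|X|^2/4$ are at most $\rho(x)$, formula \eqref{f: distance} with
$s=1$ yields
\[
2\cosh(\log a)=\frac{1+a^2}{a}\leq 2\cosh d(x,e)\leq\frac{(1+\rho(x))^2}{a}.
\]

Now we apply Lemma~\ref{l: rho}. If $x\in b_R(e)$, then $\rho(x)<1$, so that $a<1$
and $\cG(n)<1$. Moreover $|\log a|\leq d(x,e)<R$. This is the right inclusion.

If $\cG(n)^2<1/2$ and $4\e^{-R}<a<1/2$, then $\rho(x)<1$, and so
$\e^{d(x,e)}<4/a<\e^R$. This is the left inclusion.
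\end{proof}

\subsection{Reduction of the problem}

For a Borel function $f$ on $S$, possibly with infinite values, set
\begin{align*}
\cM_Nf(na)&:=\sup_{\cB\ni n}\,\frac{1}{\lambda(\cB)}\int_{\cB}|f(n'a)|\wrt\lambda(n'),\\
\cM_Af(na)&:=\sup_{I\ni a}\,\frac{1}{\sigma(I)}\int_{I}|f(na')|\wrt\sigma(a'),
\end{align*}
where $\cB$ runs over the balls of $N$, and $I$ over the intervals $(s,t)$ with
$0<s<t<\infty$. By monotone convergence, it is enough to use rational centres,
radii and endpoints. Hence $\cM_Nf$ and $\cM_Af$ are again Borel functions.
Changing $f$ on a null set does not change $\cN^{\frb}f$, so from now on all
functions are Borel.

\begin{proposition} \label{p: pointwise}
Set $\kappa:=(8^{-\nu}-16^{-\nu})^{-1}$. Then
$\cN^{\frb_\infty}f\leq\kappa\,\cM_N\cM_Af$.
\end{proposition}

\begin{proof}
Let $b$ be a half ball of radius $R>3$, and let $\cB\times I$ be the box
containing it given by Proposition~\ref{p: inclusions}. As $\e^R>16$, that
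proposition and \eqref{f: volume} give
\[
|b|\geq(\e^R/8)^\nu-1\geq\kappa^{-1}\e^{\nu R}\geq\kappa^{-1}\lambda(\cB)\,\sigma(I).
\]
If $na\in b$, then $n\in\cB$ and $a\in I$, whence
\begin{align*}
\frac{1}{|b|}\int_b|f|\wrt\mu
&\leq\frac{\kappa}{\lambda(\cB)}\int_{\cB}
   \Bigl(\frac{1}{\sigma(I)}\int_I|f(n'a')|\wrt\sigma(a')\Bigr)\wrt\lambda(n')\\
&\leq\frac{\kappa}{\lambda(\cB)}\int_{\cB}\cM_Af(n'a)\wrt\lambda(n')
\leq\kappa\,\cM_N\cM_Af(na). \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{t: main}~(i)--(ii)} \label{s: upper}

We need the Hardy--Littlewood--Wiener inequality for three operators. The usual
proof covers all of them at once, and we include it.

\begin{lemma} \label{l: Wiener}
There is a constant $D$ such that, if $\cT$ is any of the operators $\cM_N$,
$\cM_A$ and $\cN^{\frb_0}$, then
\[
\bigl|\{\cT g>2t\}\bigr|\leq\frac Dt\int_S\bigl(|g|-t\bigr)_+\wrt\mu
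\]
for all Borel functions $g$ and all $t>0$.
\end{lemma}

\begin{proof}
Let $(Y,m)$ be $(N,\lambda)$, $(A,\sigma)$ or $(S,\mu)$, and let $\fF$ be the
family of balls, the family of intervals or $\frb_0$, respectively. We claim that
each $F$ in $\fF$ lies in a ball $B_F$ of $Y$ with
\[
m(3B_F)\leq D\,m(F),
\]
where $3B_F$ is the concentric ball of triple radius. On $N$ this holds with
constant $9^\nu$. On $A$ we use the distance $|a^{-\nu}-(a')^{-\nu}|$. The map
$a\mapsto a^{-\nu}$ then identifies $(A,\sigma)$ with the Euclidean half line with
Lebesgue measure, and the claim holds with constant $3$. On $S$ we take
$B_F=B_R(x)$ for $F=b_R(x)$, and by invariance we may assume that $x=e$. In the
coordinates given by $\Exp$, the sets $F$ and $3B_F$ are a Euclidean half ball of
radius $R$ and a Euclidean ball of radius $3R\leq9$. The density of $\mu$ lies
between two positive constants on $\{|v|\leq9\}$, and the claim follows.

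Now let $g$ be a Borel function on $Y$. Since $Y$ is separable, the set
$\{\cN^{\fF}g>2t\}$ is a countable union of sets $F$ in $\fF$ over which the
average of $|g|$ exceeds $2t$. Each of them satisfies
$t\,m(F)\leq\int_F(|g|-t)_+\wrt m$. Given finitely many of these sets, go through
the balls $B_F$ in order of decreasing radius, and keep a ball if it meets none of
those already kept. The sets $F_1,\dots,F_k$ so selected are disjoint, and the
balls $3B_{F_i}$ cover all the given sets. Hence the union of the given sets has
measure at most
\[
D\sum_{i=1}^k m(F_i)\leq\frac Dt\int_Y\bigl(|g|-t\bigr)_+\wrt m .
\]
By passing to the limit, the same bound holds for $m(\{\cN^{\fF}g>2t\})$.

This is the assertion for $\cN^{\frb_0}$. For $\cM_N$ and $\cM_A$, apply the bound
with the other variable fixed, and then integrate in that variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}~{\rm(i)--(ii)}]
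By Proposition~\ref{p: pointwise},
\begin{equation} \label{f: max}
\cN^{\frb}f\leq\max\bigl(\cN^{\frb_0}f,\ \kappa\,\cM_N\cM_Af\bigr).
\end{equation}

We begin with (i). Lemma~\ref{l: Wiener}, applied first to $\cM_N$ and then to
$\cM_A$, gives
\begin{align*}
\bigl|\{\cM_N\cM_Af>4\}\bigr|
&\leq\frac D2\int_S(\cM_Af-2)_+\wrt\mu
 =D\int_1^\infty\bigl|\{\cM_Af>2t\}\bigr|\wrt t\\
&\leq D^2\int_S\int_1^\infty\bigl(|f|-t\bigr)_+\frac{\mathrm{d}t}{t}\wrt\mu
 \leq D^2\int_S|f|\log^+|f|\wrt\mu .
\end{align*}
The same lemma gives $|\{\cN^{\frb_0}f>2\}|\leq D\int_S(|f|-1)_+\wrt\mu$. Both
$t\log^+t$ and $(t-1)_+$ are at most $\Phi(t)$, and $\kappa>1$. Thus
\eqref{f: max} implies that
\[
\bigl|\{\cN^{\frb}f>4\kappa\}\bigr|\leq(D+D^2)\int_S\Phi(|f|)\wrt\mu .
\]
To obtain (i), replace $f$ by $4\kappa f/\alpha$, and note that
$\Phi(ct)\leq c^2\,\Phi(t)$ for $c\geq1$, because $\log(2+t)$ is positive and
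concave on $[0,\infty)$.

We turn to (ii), which is trivial for $p=\infty$. If $1<p<\infty$ and $\cT$ is as
in Lemma~\ref{l: Wiener}, then
\begin{align*}
\|\cT g\|_p^p
&=2^pp\int_0^\infty t^{p-1}\,\bigl|\{\cT g>2t\}\bigr|\wrt t\\
&\leq2^ppD\int_S\int_0^{|g|}t^{p-2}\bigl(|g|-t\bigr)\wrt t\wrt\mu
=\frac{2^pD}{p-1}\,\|g\|_p^p .
\end{align*}
So the three operators on the right of \eqref{f: max} are bounded on $L^p(S)$,
and (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{t: main}~(iii)} \label{s: lower}

We test the inequality on the characteristic function of the box
$Q:=P(e_0;1,2)$. Fix a positive integer $k$, and consider the boxes
\[
P_j:=P(e_0;2^{j-k},2^j),\qquad j=1,\dots,k,
\]
all of which contain $Q$. By Proposition~\ref{p: inclusions} and
\eqref{f: volume}, the half ball with centre $(0,0,2^{j+1})$ and radius
$(k+3)\log2$ contains $P_j$ and has measure less than $2^{(k+3)\nu}$. Hence
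\[
\cN^{\frb}\One_Q>\alpha_k:=2^{-(k+3)\nu}\,|Q|
\qquad\text{on } P_1\cup\dots\cup P_k .
\]
The bottom layers $\cB_{2^{j/2}}(e_0)\times(2^{j-k},2^{j-k+1})$ of these boxes lie
at different heights, so they are disjoint. Each has measure
$(1-2^{-\nu})\,2^{k\nu}$. Therefore
\begin{equation} \label{f: lower}
\bigl|\{\cN^{\frb}\One_Q>\alpha_k\}\bigr|
\geq(1-2^{-\nu})\,k\,2^{k\nu}\geq c\,\Phi(1/\alpha_k),
\end{equation}
where $c>0$ does not depend on $k$.

Suppose that (i) holds with $\Phi$ replaced by a function
$\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. Then the left hand side of
\eqref{f: lower} is at most $C\,|Q|\,\Psi(1/\alpha_k)$. Since $1/\alpha_k\to\infty$,
the ratio $\Psi(t)/\Phi(t)$ cannot tend to $0$ as $t\to\infty$. The choice
$\Psi(t)=t$ shows that $\cN^{\frb}$ is not of weak type $(1,1)$. This completes
the proof of Theorem~\ref{t: main}. \qed

\end{document}
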